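\documentclass{amsart}
\usepackage{mathtools,amssymb,bm}
\usepackage[centering]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}, leftmargin=*}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{pretheorem}{Theorem}
\renewcommand{\thepretheorem}{\Alph{pretheorem}}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nz}[1]{\mathcal{N}_{\bm{#1}}}
\newcommand{\house}[1]{\overline{\left|#1\right|}}

\begin{document}

\title[A short proof of an irrationality criterion]
{A short proof of the Kaneko--Suzuki--Tachiya\\
irrationality criterion for sparse series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
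Kaneko, Suzuki and Tachiya, extending work of Erd\H{o}s, found a criterion for a
sparse series $\sum(a(n)+b(n))q^{-n}$ in a Pisot or Salem base $q$ to lie outside
$\Q(q)$. We give a short, self-contained proof under the same hypotheses.
The longest step of the original proof shows that the tail of the first sequence
often dominates that of the second. We replace it by pairing remainders of the
series which cannot both vanish. The pairing needs neither arithmetic nor any
bound for the coefficients.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Fix an integer $t\ge2$ and positive integers $n_1<n_2<\cdots$.
In 1957, Erd\H{o}s~\cite{Erdos} showed that $\sum_{k\ge1}t^{-n_k}$ cannot be
algebraic of degree at most $\ell$ when $\limsup_{k\to\infty}n_k/k^{\ell}=\infty$.
He also showed that neither of
\[
\sum_{n=1}^{\infty}\frac{1}{t^{\sigma(n)}}
\quad\text{and}\quad
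\sum_{n=1}^{\infty}\frac{1}{t^{\varphi(n)}}
\]
is rational, where $\sigma$ is the sum-of-divisors function and $\varphi$ is
Euler's function. These results come from a single lemma, of which he stated an
extension, Theorem~\ref{thm:Erdos} below, without a detailed proof.

For a sequence $\bm{c}=(c(n))_{n=1}^{\infty}$ and a real number $x$, put
\[
\Nz{c}\coloneqq\{n\in\Z_{\ge1}\mid c(n)\neq0\}
\quad\text{and}\quad
\Nz{c}(x)\coloneqq\Nz{c}\cap[1,x).
\]
If the terms of $\bm{c}$ are algebraic, put also
$S_{\bm{c}}(x)\coloneqq\sum_{1\le n<x}\house{c(n)}$, where $\house{\alpha}$ is the
largest modulus of a conjugate of $\alpha$ over $\Q$.

\begin{definition}\label{def:interlace}
We say that $\bm{a}$ \emph{interlaces} $\bm{b}$ if either $\Nz{b}$ is finite, or
there are constants $\Delta,L>1$ such that
\[
\Nz{a}\cap[m+\mu,m+\Delta\mu)\neq\varnothing
\]
whenever $m<m_{+}$ are consecutive elements of $\Nz{b}$ and $\mu\ge L$ is a real
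number with $m+\Delta\mu<m_{+}$.
\end{definition}

\begin{pretheorem}[{Erd\H{o}s~\cite[Lemma~4$'$]{Erdos}, as formulated in \cite{KST}}]
\label{thm:Erdos}
Let $t\ge2$ be an integer. Consider integer sequences $\bm{a}$ and $\bm{b}$, where
$\bm{a}$ is non-negative, $\Nz{a}$ is infinite, $\bm{a}$ interlaces $\bm{b}$, and
$\limsup_{n\to\infty}(a(n)+|b(n)|)^{1/n}<t$. If
\[
S_{\bm{a}}(x_n),\,S_{\bm{b}}(x_n)=O(x_n)
\quad\text{and}\quad
\#\Nz{a}(x_n),\,\#\Nz{b}(x_n)=o(x_n)
\]
for some real numbers $x_n\ge1$ tending to infinity, then
$\sum_{n\ge1}(a(n)+b(n))t^{-n}$ is irrational.
\end{pretheorem}

Kaneko, Suzuki and Tachiya~\cite{KST} recently proved Theorem~\ref{thm:Erdos} and
extended it to larger coefficients and to algebraic bases. Their bases are the
\emph{Pisot or Salem numbers}, that is, the real algebraic integers $q>1$ all of
whose other conjugates lie in the closed unit disc. Write
\[
R_{\bm{c}}(q,x,z)\coloneqq\sum_{1\le N<x}\ \sum_{j\ge z}\frac{|c(N+j)|}{q^{j}},
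\]
where $N$ and $j$ run over integers. The purpose of this note is to give a simpler
proof of their main theorem, which reads as follows.

\begin{theorem}[{\cite[Theorem~1]{KST}}]\label{thm:main}
Let $q$ be a Pisot or Salem number and $d\coloneqq[\Q(q):\Q]$. Consider sequences
$\bm{a}$ and $\bm{b}$ in the ring of integers of $\Q(q)$, where $\bm{a}$ is
non-negative and $\Nz{a}$ is infinite. Assume that the following hold, as
$n\to\infty$, for some real numbers $x_n,y_n,z_n\ge1$ and some fixed
$\eta\in(0,1]$\textup{:}
\begin{enumerate}
\item\label{c:x} $x_n\to\infty$.
\item\label{c:S} $S_{\bm{a}}(x_n),\,S_{\bm{b}}(x_n)=O(y_n)$.
\item\label{c:N} $\#\Nz{a}(x_n),\,\#\Nz{b}(x_n)=o(x_n/z_n)$.
\item\label{c:R} $R_{\bm{a}}(q,\eta x_n,z_n),\,R_{\bm{b}}(q,\eta x_n,z_n)
=o(x_n/y_n^{d-1})$.
\item\label{c:I} $\bm{a}$ interlaces $\bm{b}$.
\end{enumerate}
Then
\[
\sum_{n=1}^{\infty}\frac{a(n)+b(n)}{q^{n}}\notin\Q(q).
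\]
\end{theorem}

Our proof counts the non-zero remainders of this series. If the sum lies in
$\Q(q)$, then almost all of the first $\eta x_n$ remainders are exactly zero
(Lemma~\ref{lem:upper}). On the other hand, the remainders are non-increasing
within a gap of $\Nz{b}$, and they drop at each element of $\Nz{a}$ there.
By interlacing, a drop occurs between an index $N$ and the index $N^{*}$ obtained
by contracting $N$ towards the left end of its gap. So the remainders at $N$ and
$N^{*}$ cannot both be zero (Lemma~\ref{lem:lower}).

The only earlier proof of Theorem~\ref{thm:main} known to us is that of
\cite{KST}. Its main step, \cite[Lemma~3]{KST}, establishes the inequality
\begin{equation}\label{eq:dominance}
\sum_{k\ge N}\frac{a(k)}{q^{k}}>\sum_{k\ge N}\frac{|b(k)|}{q^{k}}
\end{equation}
for a positive proportion of $N<\eta x_n$. That step uses all five hypotheses.
It requires a norm estimate for the non-zero terms of $\bm{a}$, a separate
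averaging argument for the tails of $\bm{b}$, and the removal of two kinds of
exceptional gaps. The pairing $N\mapsto N^{*}$, which is the contribution of this
note, makes \eqref{eq:dominance} and these three arguments unnecessary. Of the
five hypotheses it uses only \ref{c:I}.

The other ingredients are not new. Lemma~\ref{lem:upper} condenses the norm
argument and the averaging argument of \cite[Lemmas~1 and~2]{KST}, which develop
the method of \cite{Erdos}. The alternative that an algebraic integer of this kind
is either zero or not too small is standard; see, for example,
\cite[Section~3]{KOT}. Playing upper and lower bounds for a number of tails against
each other is the strategy of Bailey, Borwein, Crandall and
Pomerance~\cite{BBCP}. For Pisot and Salem bases, see Kaneko~\cite{Kaneko} and
Kaneko and Kawashima~\cite[Section~4]{KK}. The latter paper also uses the relation
between neighbouring tails inside a gap, in order to count tails of large modulus.

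For completeness, we also deduce the form of the criterion that is used for the
applications in \cite{KST}, and one of those applications.

\begin{theorem}[{\cite[Theorem~2]{KST}}]\label{thm:prepared}
Theorem~\ref{thm:main} remains true if \ref{c:R} is replaced by the following three
conditions\textup{:}
\begin{enumerate}[label=\textup{(iv-\arabic*)}]
\item\label{c:rho}
$\rho\coloneqq\limsup_{n\to\infty}\max\bigl(\house{a(n)},\house{b(n)}\bigr)^{1/n}<q$.
\item\label{c:y} $\limsup_{n\to\infty}y_n^{(d-1)/x_n}<q/\rho$.
\item\label{c:sum}
$\sum_{k<x_n}a(k),\ \sum_{k<x_n}|b(k)|=o(q^{z_n}x_n/y_n^{d-1})$.
\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Corollary~3]{KST}}]\label{cor:sigma_phi}
Let $\bm{f}$ be a sequence of non-negative integers, infinitely many of them
non-zero, with $\sum_{n\le x}f(n)=O(x(\log x)^{\delta})$ as $x\to\infty$ for some
$\delta>0$. Then $\sum_{n\ge1}f(n)t^{-g(n)}$ is irrational for every integer
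$t\ge2$ and each $g\in\{\sigma,\varphi\}$.
\end{corollary}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main} and uses
no result from the papers cited above. Theorem~\ref{thm:prepared} is deduced in
Section~\ref{sec:prepared}, and Theorem~\ref{thm:Erdos} and
Corollary~\ref{cor:sigma_phi} in Section~\ref{sec:rational}. From now on, $q$ is a
Pisot or Salem number of degree $d$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Given real sequences $\bm{a}$ and $\bm{b}$, write $\bm{c}\coloneqq\bm{a}+\bm{b}$ and
\[
\xi\coloneqq\sum_{k=1}^{\infty}\frac{c(k)}{q^{k}},
\qquad
r(N)\coloneqq\sum_{k\ge N}\frac{c(k)}{q^{k}}\quad(N\ge1).
\]
In both lemmas we assume that these series converge absolutely. With
$\bm{r}\coloneqq(r(N))_{N=1}^{\infty}$, the set $\Nz{r}(x)$ consists of the indices
$N<x$ at which the remainder is non-zero. We bound its size first from below and
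then from above.

\begin{lemma}\label{lem:lower}
Suppose that $\bm{a}$ is non-negative, $\Nz{a}$ is infinite and $\bm{a}$ interlaces
$\bm{b}$. Then
\[
\#\Nz{r}(x)+\#\Nz{b}(x)\gg x
\quad\text{for all sufficiently large $x$}.
\]
\end{lemma}

\begin{proof}
If $\Nz{b}$ is finite, then $r(N)>0$ for all large $N$ and we are done. Otherwise,
take $\Delta$ and $L$ from Definition~\ref{def:interlace} and fix an integer
$D>\Delta L$. For an integer $N>\min\Nz{b}$, let $m$ and $m_{+}$ be the consecutive
elements of $\Nz{b}$ with $m<N\le m_{+}$, and put
\[
h\coloneqq\Bigl\lfloor\frac{N-m}{D}\Bigr\rfloor,
\qquad
N^{*}\coloneqq m+h.
\]
Since $m\le N^{*}<N\le m_{+}$, the value $N^{*}$ determines $m$, and hence $h$.
Thus the map $N\mapsto N^{*}$ is at most $D$-to-one.

We claim that $N$ or $N^{*}$ belongs to $\mathcal{E}\coloneqq\Nz{r}\cup\Nz{b}$.
If $h=0$, then $N^{*}=m\in\Nz{b}$. If $h\ge1$, then $\mu\coloneqq Lh\ge L$ satisfies
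\[
m<N^{*}<m+\mu<m+\Delta\mu<m+Dh\le N\le m_{+}.
\]
So the interval $[N^{*},N)$ contains no element of $\Nz{b}$ and, by interlacing, at
least one element of $\Nz{a}$. Therefore
\[
r(N^{*})-r(N)=\sum_{N^{*}\le k<N}\frac{a(k)}{q^{k}}>0,
\]
and one of $r(N^{*})$ and $r(N)$ is non-zero. This proves the claim. Applying it to
all integers $N$ with $\min\Nz{b}<N<x$, we obtain
$x-1-\min\Nz{b}\le(1+D)\,\#(\mathcal{E}\cap[1,x))$.
\end{proof}

\begin{lemma}\label{lem:upper}
Suppose that the terms of $\bm{c}$ are algebraic integers of $\Q(q)$ and that
$\xi\in\Q(q)$. Then there is a constant $C>0$ such that, for all $x>1$ and $z\ge1$,
\begin{equation}\label{eq:upper}
\#\Nz{r}(x)\le
C\bigl(1+S_{\bm{c}}(x)\bigr)^{d-1}R_{\bm{c}}(q,x,z)+2z\bigl(\#\Nz{c}(x)+1\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Choose $u\in\Z_{\ge1}$ such that $\gamma\coloneqq u\xi$ is an algebraic integer.
For $N\in\Nz{r}(x)$, the number
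\[
uq^{N}r(N)=q^{N}\gamma-u\sum_{k<N}c(k)q^{N-k}
\]
is a non-zero algebraic integer of $\Q(q)$, so its norm has modulus at least $1$.
Each of the $d-1$ embeddings $\Q(q)\to\mathbb{C}$ other than the inclusion sends
$q$ into the closed unit disc, and hence sends this number to one of modulus at
most $\house{\gamma}+uS_{\bm{c}}(x)$. With $C\coloneqq u(\house{\gamma}+u)^{d-1}$,
it follows that
\begin{equation}\label{eq:norm}
1\le uq^{N}|r(N)|\bigl(\house{\gamma}+uS_{\bm{c}}(x)\bigr)^{d-1}
\le C\bigl(1+S_{\bm{c}}(x)\bigr)^{d-1}\sum_{j\ge0}\frac{|c(N+j)|}{q^{j}}.
\end{equation}

Sum \eqref{eq:norm} over those $N\in\Nz{r}(x)$ for which $\bm{c}$ vanishes on
$[N,N+z)$. Only terms with $j\ge z$ contribute, so the number of such $N$ is at
most the first term on the right of \eqref{eq:upper}. For any other
$N\in\Nz{r}(x)$, the least element $k\ge N$ of $\Nz{c}$ satisfies $k-z<N\le k$.
This $k$ either lies in $\Nz{c}(x)$ or is the least element of
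$\Nz{c}\cap[x,\infty)$, and each $k$ arises from at most $\lceil z\rceil\le2z$
values of $N$. This gives the second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The series for $\xi$ converges absolutely, because the sums in \ref{c:R} are finite
and include $N=1$ when $n$ is large. Suppose that $\xi\in\Q(q)$. As $\Nz{a}$ is
non-empty, \ref{c:x} and \ref{c:N} give $z_n=o(x_n)$. Each of $S_{\bm{c}}$,
$R_{\bm{c}}$ and $\#\Nz{c}$ is at most the sum of the corresponding quantities for
$\bm{a}$ and $\bm{b}$. Hence Lemma~\ref{lem:upper} with $x=\eta x_n$ and $z=z_n$,
together with \ref{c:S}--\ref{c:R}, yields
\[
\#\Nz{r}(\eta x_n)
\le O(y_n^{d-1})\cdot o(x_n/y_n^{d-1})+2z_n\bigl(o(x_n/z_n)+1\bigr)=o(x_n).
\]
By \ref{c:N} we also have $\#\Nz{b}(\eta x_n)=o(x_n)$. Since $\eta x_n\to\infty$,
this contradicts Lemma~\ref{lem:lower}.
\end{proof}

\begin{remark}
The proof needs \ref{c:S} and \ref{c:R} only for $\bm{a}+\bm{b}$, and not for
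$\bm{a}$ and $\bm{b}$ separately. Note also that the hypotheses of
Lemma~\ref{lem:lower} are too weak to give \eqref{eq:dominance}. If
$a(k)=q^{k-k^{2}}$ and $-\bm{b}$ is the indicator function of the squares, then
they hold with $\Delta=L=2$, but \eqref{eq:dominance} fails for every $N$.
\end{remark}

\section{Proof of Theorem~\ref{thm:prepared}}\label{sec:prepared}

As in \cite[Section~3]{KST}, we verify \ref{c:R} by splitting the coefficients at
the index $x_n$.

\begin{proof}[Proof of Theorem~\ref{thm:prepared}]
By \ref{c:y}, we can choose $\lambda>\limsup_{n\to\infty}y_n^{(d-1)/x_n}$,
$\nu>\rho$ and $\eta\in(0,1)$ with $\lambda\nu<q^{1-\eta}$. Then $\lambda>1$, so
$\nu<q$. Let $\bm{e}$ be either $\bm{a}$ or $\bm{b}$, so that $e(k)=O(\nu^{k})$.
The coefficient of $|e(k)|$ in $R_{\bm{e}}(q,\eta x_n,z_n)$ is the sum of $q^{N-k}$
over the positive integers $N$ with $N\le k-z_n$ and $N<\eta x_n$. This geometric
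sum is $O(\min(q^{-z_n},q^{\eta x_n-k}))$. Thus, for large $n$,
\[
y_n^{d-1}R_{\bm{e}}(q,\eta x_n,z_n)
\ll\frac{y_n^{d-1}}{q^{z_n}}\sum_{k<x_n}|e(k)|
+\lambda^{x_n}q^{\eta x_n}\sum_{k\ge x_n}\Bigl(\frac{\nu}{q}\Bigr)^{k}.
\]
The first term is $o(x_n)$ by \ref{c:sum}, and the second is
$O((\lambda\nu/q^{1-\eta})^{x_n})=o(1)$. So \ref{c:R} holds, and
Theorem~\ref{thm:main} applies.
\end{proof}

\section{Proofs of Theorem~\ref{thm:Erdos} and Corollary~\ref{cor:sigma_phi}}
\label{sec:rational}

These deductions follow \cite[Section~5]{KST}. Let $q=t\ge2$ be an integer, so
that $d=1$, and take $y_n\coloneqq1+S_{\bm{a}}(x_n)+S_{\bm{b}}(x_n)$ in
Theorem~\ref{thm:prepared}. Then \ref{c:S} is automatic and \ref{c:y} follows from
\ref{c:rho}. The numbered conditions therefore reduce to \ref{c:x}, \ref{c:rho},
\ref{c:I} and
\begin{equation}\label{eq:rational}
\#\Nz{a}(x_n),\,\#\Nz{b}(x_n)=o(x_n/z_n),
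\qquad
S_{\bm{a}}(x_n),\,S_{\bm{b}}(x_n)=o(t^{z_n}x_n).
\end{equation}
This special case is \cite[Theorem~3]{KST}.

\begin{proof}[Proof of Theorem~\ref{thm:Erdos}]
Conditions \ref{c:x}, \ref{c:rho} and \ref{c:I} hold by assumption. Let $z_n\ge1$
tend to infinity so slowly that $z_n(\#\Nz{a}(x_n)+\#\Nz{b}(x_n))=o(x_n)$. Since
$t^{z_n}\to\infty$, both parts of \eqref{eq:rational} hold.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sigma_phi}]
We use two known facts about $g\in\{\sigma,\varphi\}$. First,
$g(m)\ge\varphi(m)\gg m/\log\log m$ for $m\ge3$ \cite[Theorem~2.9]{MV}. Second, for
large $x$, the function $g$ takes at most
$x(\log x)^{-1}\exp(O((\log\log\log x)^{2}))$ distinct values below $x$
\cite[p.~264 and Section~5]{MP}.

Put $a(k)\coloneqq\sum_{g(m)=k}f(m)$ and $b(k)\coloneqq0$, so that the series in
question is $\sum_{k\ge1}a(k)t^{-k}$ and \ref{c:I} holds. The fibres of $g$ are
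finite, so $\Nz{a}$ is infinite. For large $n$, the first fact shows that $g(m)<n$
implies $m\le n\log n$. Together with the second fact, this gives
\[
S_{\bm{a}}(n)\ll n(\log n)^{1+\delta}
\quad\text{and}\quad
\#\Nz{a}(n)=o\bigl(n/\sqrt{\log n}\,\bigr).
\]
Hence $\rho=1<t$, and \eqref{eq:rational} holds with $x_n\coloneqq n$ and
$z_n\coloneqq1+\sqrt{\log n}$.
\end{proof}

\end{document}
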